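# The Value of Each Migration in Online Makespan Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

In online makespan minimization, jobs arrive one by one and must be assigned to $m$ machines so that the maximum load stays small. If jobs are restricted to subsets of the machines, or if the machines are unrelated, the best competitive ratio without migration is $\Theta(\log m)$. Known improvements limit only the average number of migrations and may move a single job very often.

We study schedulers that may move every job at most $k$ times. Our main result determines the deterministic competitive ratio for restricted assignment, for all $m$ and $k$, up to an absolute constant factor. It is of the order of the least $c\ge 1$ with $\binom{c+k+1}{k+1}\ge\log m$. Thus one migration per job reduces the ratio to $\Theta(\sqrt{\log m})$, and any fixed $k$ gives $\Theta((\log m)^{1/(k+1)})$. A constant ratio is achievable exactly if $k=(\log m)^{\Omega(1)}$.

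For fixed $k$ we also show that randomization cannot improve the order of the ratio, and we give a randomized algorithm that attains it on unrelated machines.

## 1 Introduction

A sequence $\sigma=J_1,\dots,J_n$ of jobs has to be scheduled on machines $M_1,\dots,M_m$, where $m\ge2$. Job $J_j$ has processing time $p_{ij}\in(0,\infty]$ on $M_i$. The load of a machine is the total processing time of its jobs, and the makespan is the largest load. In general the machines are called *unrelated*. In the *restricted assignment* model, $p_{ij}\in\{p_j,\infty\}$. The machines are *identical* if $p_{ij}=p_j$ throughout. We write $\log$ for the binary logarithm.

Albers and Hellwig [1] asked how much an online scheduler gains from a limited amount of job migration. For identical machines they showed that $O(m)$ migrations, at most one per job, give a ratio that tends to about $1.4659$, and that $o(n)$ migrations cannot give a better one. In this paper we address their question for the two more general machine models, where the ratio without migration is unbounded.

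A *$k$-migration algorithm* assigns each job when it arrives. After any arrival it may move jobs between machines, but it moves no job more than $k$ times during the whole run. It is $\rho$-competitive if, after every arrival, its makespan is at most $\rho$ times the optimum makespan $\mathit{OPT}$ of the jobs seen so far. The guarantee must hold at all times because, if the end of $\sigma$ were announced, one migration per job would suffice to build an optimal schedule. For randomized algorithms we consider the expected makespan against an oblivious adversary. The limit $k$ must hold for every outcome of the random choices.

**Previous work:** Without migration the optimal ratio for restricted assignment is $\Theta(\log m)$, even with randomization, as shown by Azar, Naor and Rom [4]. Aspnes et al. [2] extended the upper bound to unrelated machines.

Most work on migration in these models bounds the number of moves on average. Gupta, Kumar and Stein [9] obtain a ratio of $O(\log\log(mn))$ for restricted assignment with $O(n)$ migrations in total. For unrelated machines, Krishnaswamy, Li and Suriyanarayana [10] obtain a ratio of $2+\epsilon$ with $O_\epsilon(n\log n)$ migrations. They also give a randomized algorithm with ratio $O(\log\log n/\log\log\log n)$ and $O(n)$ migrations.

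Awerbuch et al. [3] limit the moves of each job. They allow jobs to depart and are $O(\log m)$-competitive with $O(\log m)$ migrations per job. We are not aware of any earlier ratio of $o(\log m)$ with a constant number of migrations for every job.

In a related model, Choudhury et al. [7] may reject an $\epsilon$-fraction of the jobs and are $O(\log^2(1/\epsilon))$-competitive for restricted assignment. Sanders, Sivadasan and Skutella [13] study identical machines and bound the migrated processing volume.

**Our contribution:** Define
$$c(m,k)=\min\Big\{c\in\mathbb{Z}_{\ge1} : \binom{c+k+1}{k+1}\ge\log m\Big\}.$$

In Section 2 we present a deterministic $k$-migration algorithm that is $O(c(m,k))$-competitive for restricted assignment, for all $m$ and $k$. Job sizes are arbitrary, and neither $n$ nor the optimum is known in advance.

In Section 3 we prove that no deterministic $k$-migration algorithm has a ratio below $c(m,k)$. This holds even for unit jobs with two admissible machines each. For fixed $k$ we also prove a lower bound of $\Omega((\log m)^{1/(k+1)})$ for randomized algorithms.

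In Section 4 we match the latter bound on unrelated machines. Hence, for every fixed $k$, the optimal randomized ratio is $\Theta((\log m)^{1/(k+1)})$ in both models.

Our algorithms pass each job through a series of stages. Every stage learns of a job at its arrival and includes it in a tentative offline schedule, which is governed by rising machine prices. Only a small weighted fraction of the jobs ever reaches a given stage. If such a job is still about as cheap as at its arrival, the stage can afford to raise the price of its new machine steeply. If it has become expensive, it goes to the machine that an old tentative schedule had reserved for it. In this way each stage multiplies the exponent in the fraction of jobs that it passes on.

Several ingredients come from earlier work.

- Machine prices go back to [2], and monotone dual variables are used to bound migration in [9, 10].
- Giving up jobs of low value per unit of size resembles allocation with free disposal [8] and the rejection model of [7].
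- Our lower bounds nest the tournament of [4].
- The rounding in Section 4 uses Beck's shattering method [5], which Lattanzi et al. [11] and Li and Xian [12] applied to online rounding.
- Binomial tradeoffs also appear in the dynamization of data structures by Bentley and Saxe [6], with the input size in place of $\log m$.

Our results do not narrow the classical gap for identical machines without migration. We also leave open the deterministic ratio for unrelated machines and the randomized ratio for growing $k$. The constants in our upper bounds are large, and we have not optimized them.

## 2 An optimal algorithm

The following lemma, proved in the appendix, describes the ratio that we aim for.

**Lemma 1.** *If $k+1\le\log\log m$, then $c(m,k)=\Theta\big((k+1)(\log m)^{1/(k+1)}\big)$. For all $k$ we have $c(m,k)\ge\log\log m/\log(k+2)$. If $\delta\in(0,1]$ is fixed, $k\ge(\log m)^\delta$ and $m$ is large, then $c(m,k)\le 1/\delta+1$.*

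### 2.1 Description of the algorithm

The algorithm *ALG$(s,r,d)$* has three positive integer parameters. It has $s$ stages, and each stage places a job at most $r$ times. The parameter $d$ controls the load that a stage may use. Except for one selection rule, the description applies to unrelated machines.

**Epochs.** Round all finite processing times up to integer powers of two. Let $T$ be the least power of two for which the jobs seen so far have a fractional assignment with loads at most $T$ that uses only pairs with $p_{ij}\le T$. Then $T\le4\,\mathit{OPT}$. Whenever $T$ increases, a new epoch starts with the current job. Jobs of earlier epochs are never moved again and are ignored from then on.

If each epoch contributes a load of at most $\gamma T$, for its own value of $T$, then the algorithm is $8\gamma$-competitive. It therefore suffices to consider one epoch. We scale so that $T=1$ and forbid all pairs with $p_{ij}>1$.

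**Price systems.** A price system stores all jobs of the epoch that have arrived, together with a price $z_i$ for each machine. Initially $z_i=1$. The price of $J_j$ is $\pi_j=\min_i p_{ij}z_i$, and we write $Z=\sum_i z_i$. Since the jobs have a fractional assignment with loads at most 1,
$$\sum_j\pi_j\le Z. \tag{1}$$

There are two operations: inserting a job and *raising* a price by a given amount. Each is followed by an *update*, which solves the linear program
$$\min\sum_{i,j}z_ip_{ij}x_{ij}\quad\text{subject to}\quad\sum_i x_{ij}=1\ \ \forall j,\qquad\sum_j p_{ij}x_{ij}\le2\ \ \forall i,\qquad x\ge0.$$
Let $y_i\ge0$ be optimal dual multipliers of the load constraints. The update replaces $z_i$ by $z_i+y_i$. By complementary slackness, with the new prices,
$$x_{ij}>0\ \Rightarrow\ p_{ij}z_i=\pi_j,\qquad\qquad y_i>0\ \Rightarrow\ \sum_j p_{ij}x_{ij}=2. \tag{2}$$

Shmoys and Tardos [14] showed that any fractional assignment can be rounded within its support so that each load grows by at most the largest processing time in the support. The update thus obtains an integral *tentative schedule* with loads at most 3. In it, every $J_j$ is on a machine with $p_{ij}z_i=\pi_j$. The prices and the tentative schedule after an update form a *state*. Tentative schedules are only simulated and cause no migration.

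Let $\pi_j^0$ be the price of $J_j$ in the first state that contains it. For $\pi_j^0<u\le\pi_j$, let $h_j(u)$ be the index of its tentative machine in the last state in which its price was smaller than $u$. Prices never fall, so $h_j(u)$ does not change once it is defined.

**Stages.** Let $B=2^{15}$ and $L_\ell=5(rd)^\ell$, for $0\le\ell\le s$. Stage $\ell$, where $1\le \ell\le s$, has its own price system and uses the numbers
$$L=L_{\ell-1},\qquad K=2^L\ge32.$$
The symbols $L$, $K$, $z_i$, $Z$, $\pi_j$ and $h_j$ always refer to the stage under discussion.

**Job arrival phase.** A new job $J_j$ is inserted into the price systems of all stages. It receives weights $w_j^s,\dots,w_j^0$. We set $w_j^s=\min_i p_{ij}$. For $\ell=s,\dots,1$, the weight $w_j^{\ell-1}$ is the least power of two that is strictly greater than $\max\{w_j^\ell,\pi_j^0\}$, where $\pi_j^0$ is taken in stage $\ell$. The job then enters stage 1.

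**Job migration phase.** This phase follows every arrival. Jobs obtain machines through *requests*. When $J_j$ enters stage $\ell$, it issues a request of value $w_j^{\ell-1}$.

The stage answers a request of value $v$ with a list of *options*. An option consists of a machine $M_i$ and a *density* $\theta$. Its *size* is $p_{ij}$.

- If $\pi_j<Kv$, the request is *early*. It has one option, on a machine with $p_{ij}z_i=\pi_j$, of density $Kv/p_{ij}$. The stage raises $z_i$ by $K^2v/B$.
- If $\pi_j\ge Kv$, the request is *late*. It has $L$ options, one for each $u\in\{v,2v,\dots,2^{L-1}v\}$. The option for $u$ is on $M_i$ with $i=h_j(u)$ and has density $u/p_{ij}$. No price is raised.

A job's current request *expires* as soon as one of its options $(M_i,\theta)$ satisfies $z_i\ge K^{3d+3}\theta$. If the job has issued fewer than $r$ requests in this stage, it issues a new one of value $K^{3d}v$. Otherwise it *leaves* the stage and enters the next one. Lemma 5 shows that no job leaves stage $s$. All request values exceed $\pi_j^0$, so the options of late requests are well defined.

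Requests and expirations are handled one at a time, in any fixed order, until every job has an unexpired request. This terminates because a job issues at most $sr$ requests. Each job is then put on the machine of the *selected* option of its current request.

An early request has only one option. Under restricted assignment, the densities of a late request are $L$ consecutive powers of two, and we select the unique one that is a power of $K$.

> **Algorithm ALG$(s,r,d)$**, on arrival of $J_j$:
>
> *Job arrival phase.* Insert $J_j$ into all price systems and compute its weights. Issue a request of value $w_j^0$ in stage 1.
>
> *Job migration phase.* While some current request has expired, replace it. The new request has $K^{3d}$ times the old value or, after $r$ requests, is the job's first request in the next stage. Finally put every job on the machine of its selected option.

*Figure 1: The algorithm ALG$(s,r,d)$ within one epoch.*

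**Theorem 1.** *For all $m\ge2$ and $k\ge0$ there are $s,r,d$ such that ALG$(s,r,d)$ migrates each job at most $k$ times and is $O(c(m,k))$-competitive for restricted assignment. The hidden constant is absolute.*

| Migrations per job | $0$ | $1$ | $2$ | $\log\log m$ | $(\log m)^\delta$ |
|---|---|---|---|---|---|
| Order of the ratio | $\log m$ | $(\log m)^{1/2}$ | $(\log m)^{1/3}$ | $\log\log m$ | $1/\delta$ |

*Table 1: The optimal deterministic ratio for some values of $k$.*

### 2.2 Analysis of the algorithm

Lemmas 2 to 4 hold for unrelated machines and for any selection rule. We begin with the price systems.

**Lemma 2.** *In every state of a price system the following hold.*

*(a) $Z\le2(m+R)$, where $R$ is the total amount of all raises so far.*

*(b) For any $i$ and $\theta$, the jobs for which $h_j(\theta p_{ij})$ is defined and equal to $i$ have total processing time at most 3 on $M_i$. If such a job exists, then $1<\theta\le z_i$.*

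**Proof.** (a) Consider an update that changes $z,\pi$ to $z',\pi'$. By (2),
$$2\sum_i y_i=\sum_j\sum_i x_{ij}p_{ij}(z_i'-z_i)\le\sum_j(\pi_j'-\pi_j).$$
Job prices are nonnegative and never fall. Summed over all updates, the right-hand side is therefore at most the current value of $\sum_j\pi_j$, which is at most $Z$ by (1). Hence the updates contribute at most $Z/2$ to $Z$, and $Z\le m+R+Z/2$.

(b) Let $h_j(\theta p_{ij})=i$, and let $S$ be the last state with $\pi_j<\theta p_{ij}$. In $S$ the job is tentatively on $M_i$, so $p_{ij}z_i=\pi_j$ and $1\le z_i<\theta$. In the next state $p_{ij}z_i\ge\pi_j\ge\theta p_{ij}$, so $z_i\ge\theta$.

Thus $S$ is the last state with $z_i<\theta$, and it does not depend on $j$. All the jobs in question are on $M_i$ in the tentative schedule of $S$, whose loads are at most 3. $\square$

**Lemma 3.** *Consider all options that a stage has created on $M_i$ so far.*

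*(a) Their densities are powers of two greater than 1. For late requests they are at most $z_i$.*

*(b) For any $\theta$, the options of late requests with density $\theta$ have total size at most 3.*

*(c) For any $\theta$, the options of early requests with density in $(\theta/K,\theta]$ have total size at most $B+1$.*

*(d) The options of early requests with density greater than the current price $z_i$ have total size at most $B$.*

**Proof.** Values and processing times are powers of two, and hence so are densities. The ranges $[v,Kv)$ of the requests of one job in one stage are disjoint. So the late requests of a job contain at most one option of density $\theta$ on $M_i$, and if they contain one, then $h_j(\theta p_{ij})=i$. The claims on late requests now follow from Lemma 2(b).

An option of an early request with size $p$ and density $\eta$ is created when $1\le z_i<\eta$. It raises $z_i$ by $K\eta p/B$. This completes (a).

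In (c), each option raises $z_i$ by more than $\theta p/B$, and $z_i<\theta$ when the last one is created. Hence the others have total size less than $B$, and the last one has size at most 1.

In (d), each option has raised the price by more than $z_ip/B$, where $z_i$ is the current price. These raises sum to less than $z_i$. $\square$

The next lemma is the core of the analysis. It shows that each stage multiplies the exponent of the passed-on weight by $rd$. Let $W_\ell=\sum_j w_j^\ell$, summed over the jobs that have arrived. We say that every job leaves stage 0 on arrival. Until Lemma 5 is proved, a job that leaves stage $s$ simply issues no further request.

**Lemma 4.** *At any time and for $0\le\ell\le s$, the jobs that have left stage $\ell$ satisfy*
$$\sum_{J_j\text{ has left stage }\ell}w_j^\ell\ \le\ B\,2^{-3L_\ell}(W_\ell+m).$$
*For $\ell\ge1$, the prices of stage $\ell$ satisfy $Z\le4(W_\ell+m)$, and $W_{\ell-1}+m\le10(W_\ell+m)$.*

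**Proof.** For $\ell=0$ the claim holds because $B\,2^{-3L_0}=1$. Let $\ell\ge1$, assume the claim for $\ell-1$, and write $W=W_\ell$. By the definition of the weights and by (1),
$$W_{\ell-1}\le2\sum_j(w_j^\ell+\pi_j^0)\le2W+2Z. \tag{3}$$
The first requests in stage $\ell$ come from jobs that have left stage $\ell-1$. By the induction hypothesis, (3) and $m\le Z$, their total value is at most $BK^{-3}(2W+3Z)$.

Let $E$ be $K^{3d}$ times the total value of the expired requests of the stage. An expired request of value $v$ has an option $(M_i,\theta)$ of some size $p$ with $\theta\le z_i/K^{3d+3}$ and $v\le\theta p$. By Lemma 3, the options of any one density on $M_i$ have total size at most $B+4$. Summing over the densities, which are powers of two, gives
$$E\le K^{3d}\sum_i(B+4)\,\frac{2z_i}{K^{3d+3}}\le\frac{3BZ}{K^3}. \tag{4}$$

The requests that are not the first of their job in this stage have total value at most $E$. Hence all requests of the stage have total value at most $BK^{-3}(2W+6Z)$. A request of value $v$ causes a raise of at most $K^2v/B$. Lemma 2(a) and $K\ge32$ give
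$$Z\le2m+\frac{4W+12Z}{K}\le2m+\frac W8+\frac{3Z}8.$$
Thus $Z\le4(W+m)$, and (3) yields $W_{\ell-1}+m\le10(W+m)$.

If $J_j$ has left the stage, its last request had value $w_j^{\ell-1}K^{3d(r-1)}$. It therefore contributes at least $w_j^\ell K^{3dr}$ to $E$. By (4), these jobs have total weight at most
$$\frac{E}{K^{3dr}}\le\frac{12B(W+m)}{K^{3dr+3}}\le B\,2^{-3L_\ell}(W+m),$$
because $K^{3dr}=2^{3L_\ell}$. $\square$

**Lemma 5.** *Let $(rd)^s\ge\log m$. Under restricted assignment, no job leaves stage $s$. The same holds on unrelated machines if $r=1$.*

**Proof.** Inequality (1) with unit prices gives $W_s\le m$. By Lemma 4, all prices of stage $s$ are at most $8m$.

Consider the $r$-th request of a job in that stage. Its options have density at least $K^{3d(r-1)}$. Under restricted assignment this holds because its value is at least $p_jK^{3d(r-1)}$. For $r=1$ it follows from Lemma 3(a). The request can therefore expire only if some price reaches $K^{3dr+3}=2^{3L_s}K^3>8m$, which is impossible. $\square$

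**Lemma 6.** *Fix a stage and a machine $M_i$. At the end of a migration phase, the jobs whose current request is an early request of this stage cause a load of at most $(3d+4)(B+1)$ on $M_i$. Under restricted assignment, those with a late request cause a load of at most $3(3d+3)$.*

**Proof.** No current request has expired, so its options on $M_i$ have density greater than $z_i/K^{3d+3}$. Partition $(z_i/K^{3d+3},z_i]$ into $3d+3$ intervals of the form $(\theta/K,\theta]$. Parts (c) and (d) of Lemma 3 give the first bound. Each interval contains exactly one power of $K$, so parts (a) and (b) give the second. $\square$

**Proof of Theorem 1.** Let $q=k+1$ and $c=c(m,k)$. By Lemmas 5 and 6, it suffices to find parameters with
$$sr\le q,\qquad(rd)^s\ge\binom{c+q}{q},\qquad sd=O(c).$$
Indeed, a job then issues at most $q$ requests and migrates at most $k$ times, and an epoch causes a load of $O(sd)$.

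*Case 1: $q\le c$.* Here $\binom{c+q}{q}\le(2ec/q)^q$. Choose $s=q$, $r=1$ and $d=\lceil6c/q\rceil$. Then $sd\le7c$.

*Case 2: $q>c$.* Here $\binom{c+q}{q}\le(2eq/c)^c$. Choose $s=c$, $r=\lfloor q/c\rfloor\ge q/(2c)$ and $d=11$. Then $rd\ge2eq/c$ and $sd=11c$. $\square$

## 3 Lower bounds

All jobs in this section have size 1 and two admissible machines. We view them as edges of a graph on the machines. This graph will always be a forest, so $\mathit{OPT}=1$: root each tree and assign every edge to its child endpoint.

Each adversary strategy below starts on machines that lie in distinct components and adds edges only between these machines. Substrategies run on disjoint groups, or on one representative from each group. No cycle can therefore arise. A *placement* of a job is its initial assignment or a migration.

**Theorem 2.** *No deterministic $k$-migration algorithm for restricted assignment has a competitive ratio smaller than $c(m,k)$.*

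**Proof.** For all $c,q\ge0$ we construct a strategy $S(c,q)$ on $N(c,q)=2^{\binom{c+q}{q}}$ machines. Against any algorithm it forces one of two outcomes:

1. After some arrival has been served, a machine holds more than $c$ of the strategy's jobs.
2. One of the strategy's jobs has been placed more than $q$ times.

If $c=0$ or $q=0$, a single job on two machines suffices. Let $c,q\ge1$. Pascal's rule gives
$$N(c,q)=N(c,q-1)\,N(c-1,q).$$
Split the machines into $N(c-1,q)$ groups of size $N(c,q-1)$ and run $S(c,q-1)$ on each group in turn. If one of these runs has outcome 1, we are done. Otherwise every group contains a job that has been placed at least $q$ times. Mark this job and the machine that holds it when the run ends.

Now run $S(c-1,q)$ on the marked machines. If this run has outcome 2, or if a marked job has moved since it was marked, then $S(c,q)$ has outcome 2. Otherwise some marked machine holds at least $c$ new jobs together with its marked job. This is outcome 1.

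Take $q=k+1$ and $c=c(m,k)-1$. Then $N(c,q)\le m$. A $k$-migration algorithm never permits outcome 2, so its makespan reaches $c(m,k)$. $\square$

An oblivious adversary cannot see which job has moved. It can, however, compute the probability of each move from the description of the algorithm.

**Theorem 3.** *Every randomized $k$-migration algorithm for restricted assignment has a competitive ratio of at least $2^{-(k+3)}(\log m)^{1/(k+1)}$.*

**Proof.** Let the algorithm be $\rho$-competitive. Put $c=\lceil\rho\rceil\le2\rho$ and $q=k+1$. For $i\ge1$ we construct a strategy $R_i$ on $n_i$ machines. It extends a fixed job sequence to a longer fixed sequence and names a *winner* machine and one of its own jobs. With probability at least $2\cdot4^{-i}$, the $i$-th placement of that job has occurred and was on the winner.

Strategy $R_1$ presents one job on $n_1=2$ machines and names the machine that is more likely to receive it.

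For $R_{i+1}$, let $h=4^ic$ and $n_{i+1}=n_i^{\,h}$. The strategy plays $h$ rounds. In each round it splits the remaining machines into groups of size $n_i$, runs $R_i$ on each group, and keeps only the winners. One machine $M$ remains at the end. For each of $h$ distinct jobs, the $i$-th placement was on $M$ with probability at least $2\cdot4^{-i}$. These probabilities sum to at least $2c$.

A job whose $i$-th placement was on $M$ is still there unless it has had an $(i+1)$-st placement. The expected load of $M$ is at most $c$. Hence one of the $h$ jobs has had an $(i+1)$-st placement with probability at least $c/h=4^{-i}$. On one of its two machines this placement has probability at least $2\cdot4^{-(i+1)}$. Strategy $R_{i+1}$ names this job and this machine.

No job has a $(q+1)$-st placement, so there cannot be enough machines to run $R_{q+1}$. Therefore
$$\log m<\log n_{q+1}=\prod_{i=1}^q4^ic=\big(2^{q+1}c\big)^q,$$
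and the theorem follows. $\square$

## 4 An algorithm for unrelated machines

On unrelated machines the densities of a late request need not be consecutive, so the selection rule of Section 2 is not available. However, Lemma 3(b) shows that splitting every late request evenly among its options gives small loads. We round this fractional solution online.

### 4.1 Description of *RALG$(k)$*

We use the following lemma, which is proved in the appendix.

**Lemma 7.** *Let $M\ge3$, $F\ge1$ and $L$ be known. A fixed sequence of items arrives online. Each item has $L$ options, each consisting of one of $M$ bins and a size of at most 1. Suppose that the options in any bin have total size at most $FL$. Then a randomized online algorithm can select one option per item so that the expected maximum bin load is $O(F+\log L+\log\log M)$.*

Let $k+1\le\log\log m$. Algorithm *RALG$(k)$* runs *ALG$(s,1,d)$* with
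$$s=k+1,\qquad d=\big\lceil(\log m)^{1/(k+1)}\big\rceil.$$
It changes only the selection rule for late requests.

In each stage, an option on $M_i$ with density in $(K^{d(a-1)},K^{da}]$ belongs to bin $(i,a)$, where $1\le a\le\lceil\log(8\cdot10^sm)\rceil$. The late requests of the stage are the items of one instance of Lemma 7, which selects their options. Items remain in this instance after their requests expire.

**Theorem 4.** *RALG$(k)$ migrates each job at most $k$ times. On unrelated machines its competitive ratio is*
$$O\Big((k+1)\big((\log m)^{1/(k+1)}+\log\log m\big)\Big).$$

Together with Theorem 3, this determines the optimal randomized ratio up to a constant factor for every fixed $k$.

### 4.2 Analysis of *RALG$(k)$*

Prices, requests, options and expirations do not depend on which options are selected. Hence, for a fixed $\sigma$, each instance of Lemma 7 receives a fixed sequence. Since $d^s\ge\log m$, Lemma 5 shows that no job leaves the last stage. A job issues at most $k+1$ requests and so migrates at most $k$ times.

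We check the parameters of Lemma 7.

- By Lemma 4 and $W_s\le m$, all prices are at most $8\cdot10^sm$. By Lemma 3(a), every option of a late request thus belongs to a bin. There are $M=O(m\log m)$ bins.
- A bin covers $dL$ densities. By Lemma 3(b), its options have total size at most $3dL$, so we may take $F=3d$.
- We have $L\le5d^s\le5\cdot2^s\log m\le5\log^2m$.

The expected maximum bin load of a stage is therefore $O(d+\log\log m)$.

At the end of a migration phase, the options of current late requests on $M_i$ have densities in $(z_i/K^{3d+3},z_i]$. Since $3d+3\le6d$, this interval meets at most seven bins of $M_i$. Early requests add a load of $O(d)$, by Lemma 6. Summing over the $s$ stages, the expected makespan of an epoch is $O(s(d+\log\log m))$ in units of $T$.

The epochs do not depend on the random choices, so summing over them costs only a constant factor. This proves Theorem 4. $\square$

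## Appendix

**Proof of Lemma 1.** Write $q=k+1$, $c=c(m,k)$ and $\Lambda=\log m$. We use the standard estimates
$$(1+c/q)^q\le\binom{c+q}{q}\le\big(e(1+c/q)\big)^q,\qquad\frac{q^c}{c!}\le\binom{c+q}{q}\le(q+1)^c.$$
They hold for all positive integers $c$ and $q$. The second pair gives the last two claims.

Let $q\le\log\Lambda$ and $x=c/q$. The first pair gives $c\le\lceil q\Lambda^{1/q}\rceil$. If $x\ge1$, it also gives $x\ge\Lambda^{1/q}/(2e)$. If $x<1$, then
$$2\le\Lambda^{1/q}\le\binom{c+q}{c}^{1/q}\le\min\{4,(2e/x)^x\}.$$
As $(2e/x)^x\to1$ for $x\to0$, the value $x$ is at least an absolute positive constant. Hence $x=\Omega(\Lambda^{1/q})$ in this case too. $\square$

**Proof of Lemma 7.** We first describe a deterministic rule *Greedy$(\lambda)$*. Each item given to it offers at least $L/2$ of its options, all of size at most $1/\lambda$. Let $g_b$ be the load that the rule has put in bin $b$. Let $f_b\le2F$ be the load that $b$ would have if every item so far were split evenly among its offered options. For a new item, the rule updates $f$ and selects the offered option that minimizes
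$$\Phi=\sum_b\exp\big(\lambda(g_b-2f_b)\big).$$

Since $e^y\le1+2y$ on $[0,1]$, a uniformly random option would satisfy $\mathbb E[e^{\lambda\Delta g_b}]\le e^{2\lambda\Delta f_b}$ for every $b$, where $\Delta g_b$ and $\Delta f_b$ are the increments. Hence $\Phi$ never increases. Moreover, only the terms of the item's own bins change. So if $S$ is a set of bins containing either all or none of the offered options of each item, then
$$g_b\le4F+\frac{\ln|S|}{\lambda}\qquad\text{for all }b\in S. \tag{5}$$

*Small items.* Call an option small if its size is at most $1/\ln M$, and big otherwise. An item with at least $L/2$ small options offers them to *Greedy$(\ln M)$*. By (5), these items cause a load of at most $4F+1$.

*Big items.* Every other item keeps only its big options, of which it has more than $L/2$. Let $G$ be the graph in which two bins are adjacent if some big item has big options in both. A bin contains at most $FL\ln M$ big options, so all degrees in $G$ are smaller than $D=FL^2\ln M+1$. Put
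$$\Gamma=4F+4\ln D+2.$$
A big item draws one of its big options uniformly at random. It selects this option if the total size of all draws in that bin, including its own, is at most $\Gamma$. Otherwise it *fails* and offers its big options to *Greedy$(1)$*. The items that do not fail cause a load of at most $\Gamma$.

Let $X_b$ be the final total size of the draws in $b$, and call $b$ *bad* if $X_b>\Gamma$. We have $\mathbb E[X_b]\le2F$ and hence $\mathbb E[e^{X_b}]\le e^{4F}$. Thus $b$ is bad with probability at most $e^{-2}D^{-4}$. For bins that are pairwise nonadjacent in $G$ these events are independent, because they depend on disjoint sets of items.

*Failed items.* Join the bins of the big options of each failed item, and let $S$ be a resulting connected component that contains a failed item. Every failed item has a bad bin among its options. Choose one for each failed item of $S$, and let $Y$ be the set of chosen bins. Then $Y$ is connected in $G^2$, and $|S|\le D|Y|$.

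Let $I$ be a maximal subset of $Y$ that is independent in $G$. Every bin of $Y$ is within distance 1 of $I$. Hence $I$ is connected in $G^4$, and $|Y|\le D|I|$.

Let $u=\lceil2\ln M\rceil$. If $|S|>D^2u$, then there are $u$ bad bins that are independent in $G$ and connected in $G^4$. A graph with $M$ vertices and maximum degree at most $D^4$ has at most $M(eD^4)^u$ connected vertex sets of size $u$. The probability that some component is this large is therefore at most
$$M(eD^4)^u(e^{-2}D^{-4})^u=Me^{-u}\le1/M.$$

Apply (5) to the components. With probability at least $1-1/M$, the failed items cause a load of at most $4F+\ln(D^2u)$. They never cause a load of more than $4F+\ln M$. Adding the three contributions gives an expected maximum load of $O(F+\log L+\log\log M)$. $\square$
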